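\documentclass[aps,preprint,fleqn]{revtex4}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ME}[3]{\langle {#1} | {#2} | {#3} \rangle}
\newcommand{\KET}[1]{| {#1} \rangle}
\newcommand{\BRA}[1]{\langle {#1} |}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Hard Near Threshold Pion Electroproduction for Arbitrary Nucleon Distribution Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the threshold amplitudes of pion electroproduction at large momentum transfer to elastic nucleon form factors without restricting the nucleon distribution amplitudes. Within the hard scattering mechanism and at leading chiral order, four relations among the six S-wave amplitudes hold to all orders in the strong coupling. The isospin odd transverse amplitude is one half of the Kroll--Ruderman term, the transverse neutral pion amplitudes determine the isoscalar axial form factor, and both longitudinal neutral pion amplitudes vanish. At lowest order in the coupling we find the full range of the one remaining transverse amplitude. This shows that no further transverse relation exists, and that the formulas used so far lie on the boundary of the allowed region. We also calculate the one-loop chiral correction to the S-wave, which depends only on the energy and the total isospin of the pion nucleon pair. Lower bounds and parameter free relations for the nucleon structure functions follow.
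\end{abstract}

\maketitle

\section{Introduction}

Chiral symmetry connects pion production at threshold with the elastic form factors of the nucleon. The classical low energy theorems \cite{Kroll,Nambu,Vainshtein} require a photon virtuality $Q^2\ll\Lambda^3/m_\pi$, where $\Lambda\sim1\GeV$. The opposite regime was treated by Pobylitsa, Polyakov and Strikman \cite{PPS}, who combined QCD factorization \cite{LB,CZ} with a soft pion theorem for the pion nucleon distribution amplitude. They obtained relations to the magnetic form factors by dropping the antisymmetric part $\phi_A$ of the nucleon distribution amplitude. Sachs \cite{Sachs} kept the terms linear in $\phi_A$ and included the isovector axial form factor. Both results concern transverse photons, the lowest order in $\alpha_s$ and the lowest chiral order. Light-cone sum rules provide estimates of the transverse and longitudinal amplitudes at intermediate virtualities \cite{BILP,BIP}, and measurements reach $4.5\GeV^2$ \cite{CLAS}. Other uses of the soft pion theorem are reviewed in \cite{Pire}. The hard part of the elastic Dirac form factors is now known at next-to-leading order \cite{NLO}.

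In this work we remove the restriction on $\phi_A$ and the restriction to lowest order in $\alpha_s$, and we include longitudinal photons. The main results are the relations (\ref{r1}), (\ref{r2}) and (\ref{r3}), the sharp bound (\ref{zmax}) and the chiral correction (\ref{loop}). As in \cite{PPS,Sachs}, they refer to the hard scattering mechanism, whose assumptions are stated in Section \ref{parts}.

We begin with the transition amplitude and the structure functions which it generates. We then derive the form factor relations, show that the transverse ones are complete, and calculate the chiral corrections. A comparison with earlier results and with data closes the paper.

\section{Evaluation of the Transition Amplitude}

The hadronic subprocess is
\begin{equation}
\gamma^\star(q)+N_i(P)\longrightarrow N_f(P')+\pi^a(k),
\end{equation}
with $Q^2=-q^2$, $W^2=(P'+k)^2$ and $\omega=W-m_N$. We assume isospin symmetry. For each photon polarization we first keep the leading power of $1/Q$ at fixed $m_\pi$, and then expand in $\omega\sim m_\pi$. In this limit $x_B\rightarrow1$. The vector $\vec k$ always refers to the rest frame of the pion nucleon pair, where $2|\vec k|=W\beta(W)$ and
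\begin{equation}
\beta(W)=\frac{1}{W^2}\sqrt{[W^2-(m_N+m_\pi)^2][W^2-(m_N-m_\pi)^2]}.
\end{equation}

Currents are evaluated in the Breit frame, $q^0=0$ and $\vec q=Q\hat q$, with $\hat q$ along the $z$ axis. By current conservation only the components $\mu=0,1,2$ are needed. We write matrix elements as matrices acting on Pauli spinors. The elastic electromagnetic vertex is
\begin{equation}
\cJ^\mu[G_E,G_M]=\big(2m_NG_E,\;i\vec\sigma\times\vec q\,G_M\big).
\end{equation}
The time and transverse components of the isovector axial vertex are
\begin{equation}
\label{axial}
\ME{N}{\bar q\gamma^\mu\gamma_5\tau^cq}{N}=\tau^cG_A^v\,\big(0,\;Q\vec\sigma_\perp\big),\qquad q=(u,d)^T.
\end{equation}

At leading chiral order the pion is produced either in an S-wave or in a P-wave through the pole of the final nucleon \cite{PPS,BIP}. The matrix element $M^\mu=\ME{N_f\pi^a}{J^\mu_{em}(0)}{N_i}$ reads
\begin{equation}
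\label{amp}
M^\mu=-i\,\vec\sigma\cdot\hat q\;\cJ^\mu[\cB^a,\cA^a]
-i\,\frac{g_A\tau^a}{2f_\pi}\,\frac{\vec\sigma\cdot\vec k}{\omega}\;\cJ^\mu[G_E^{N_i},G_M^{N_i}].
\end{equation}
The first term is the most general S-wave allowed by rotations and parity. We denote it by $-i\Gamma^{a\mu}(\vec q)$, so that
\begin{equation}
\label{gamma}
\Gamma^{a\mu}(\vec q)=\big(2m_N\cB^a\,\vec\sigma\cdot\hat q,\;Q\cA^a\,\vec\sigma_\perp\big).
\end{equation}
The transverse form factor $\cA$ is the one used in \cite{PPS,Sachs}, and $\cB$ is its longitudinal partner. In the notation of \cite{BILP,BIP} one has $f_\pi\cA=Q^2G_1^{\pi N}/m_N^2$ and $f_\pi\cB=-Q^2G_2^{\pi N}/(4m_N^2)$. Power counting gives $Q^{-4}$ for both, up to logarithms.

We use the standard isospin decomposition
\begin{equation}
\label{iso}
\cA^a=\delta^{a3}\cA^{(+)}+\tfrac12[\tau^a,\tau^3]\cA^{(-)}+\tau^a\cA^{(0)}.
\end{equation}
Labeling the physical channels by their final states, we have
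\begin{equation}
\label{channels}
\begin{split}
&\cA(p\pi^0)=\cA^{(+)}+\cA^{(0)},\qquad \cA(n\pi^+)=\sqrt2\,(\cA^{(0)}+\cA^{(-)}),\\
&\cA(n\pi^0)=\cA^{(+)}-\cA^{(0)},\qquad \cA(p\pi^-)=\sqrt2\,(\cA^{(0)}-\cA^{(-)}).
\end{split}
\end{equation}
The same formulas apply to $\cB$. There is no rescattering at this order, so time reversal invariance makes the six form factors real.

\section{Determination of the Structure Functions}

The contribution of the pion nucleon states to the hadronic tensor is
\begin{equation}
m_NW^{\mu\nu}=\kappa\sum_{\rm ch}\int\frac{\dd\Omega_\pi}{4\pi}M^{\mu\dagger}M^\nu,
\qquad \kappa=\frac{\beta(W)}{2(4\pi)^2},
\end{equation}
where the sum covers the two channels of the given target. The interference of the two terms in (\ref{amp}) is odd in $\vec k$ and drops out. With $E^{\mu\nu}=\cJ^{\mu\dagger}\cJ^\nu$ we are left with
\begin{equation}
\label{tensor}
m_NW^{\mu\nu}=\kappa\Big\{\sum_{\rm ch}E^{\mu\nu}[\cB,\cA]+\rho\,E^{\mu\nu}[G_E,G_M]\Big\},
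\qquad
\rho=\frac{3g_A^2W^4\beta^2(W)}{4f_\pi^2(W^2-m_N^2)^2}.
\end{equation}
Here we used that $\vec k^2/\omega^2$ equals $W^4\beta^2/(W^2-m_N^2)^2$ at leading chiral order.

\subsection{Unpolarized Target}

Let $F_L=(1+4x_B^2m_N^2/Q^2)F_2-2x_BF_1$. In the Breit frame $m_NW^{11}=F_1$ and $m_NW^{00}=F_L/2$. Since $E^{11}=Q^2G_M^2$ and $E^{00}=4m_N^2G_E^2$, we find
\begin{eqnarray}
F_1=\tfrac12F_2&=&\kappa Q^2\Big[\sum_{\rm ch}\cA^2+\rho\,G_M^2\Big],\label{f1}\\
F_L&=&8\kappa m_N^2\Big[\sum_{\rm ch}\cB^2+\rho\,G_E^2\Big].\label{fl}
\end{eqnarray}

\subsection{Polarized Target}

We denote the dimensionless spin structure functions by $G_1$ and $G_2$, and set $G_T=G_1+G_2$. They appear in the components
\begin{equation}
m_NW^{12}=i\Big(G_1-\frac{4m_N^2}{Q^2}G_2\Big)\sigma_3,\qquad
m_NW^{01}=\frac{2im_N}{Q}\,G_T\,\sigma_2.
\end{equation}
From $E^{12}=iQ^2G_M^2\sigma_3$ and $E^{01}=2im_NQG_EG_M\sigma_2$ we get
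\begin{equation}
\label{gt}
G_1=F_1,\qquad G_T=\kappa Q^2\Big[\sum_{\rm ch}\cA\cB+\rho\,G_EG_M\Big].
\end{equation}

These kinematic formulas agree with the large $Q^2$ limit of those in \cite{BIP}. They show that $\cB$ enters $G_2$ at the leading power. The expression for $G_2$ in \cite{Sachs} corresponds to setting $\cB=0$ and $G_E=G_M$.

\section{Transition Form Factor Relations}

\subsection{Hard and Soft Parts}
\label{parts}

Our first input is the hard scattering representation \cite{LB,CZ,PPS}. For two systems $H$ and $H'$ of baryon number one and small mass, a current $j^\mu$ has the matrix element
\begin{equation}
\label{fact}
\ME{H'}{j^\mu}{H}=\sum_{\alpha\beta}\ME{H'}{O_\alpha^\dagger}{0}\,\cT^\mu_{\alpha\beta}\,\ME{0}{O_\beta}{H}
\equiv\ME{\Phi_{H'}}{\cT^\mu}{\Phi_H}.
\end{equation}
The $O_\alpha$ are light-ray operators with three quark fields. Their index includes flavors, chiralities and momentum fractions. The hard part $\cT^\mu$ is calculated in massless perturbation theory and is independent of $H$ and $H'$. For $\mu=1,2$ both operators have twist three. For $\mu=0$ the hadron helicity changes and one operator has twist four \cite{BJY}. It may contain an additional gluon field.

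The convolution has end-point singularities, at lowest order for $\mu=0$ \cite{BJY} and at higher orders for $\mu=1,2$ \cite{soft}. We allow any regularization which respects nonsinglet chiral symmetry and the discrete symmetries and treats both hadrons alike. By ``all orders in $\alpha_s$'' we mean all orders of the hard part defined in this way. Nonperturbative end-point contributions are not included in (\ref{fact}).

Our second input is the soft pion theorem for the operators $O_\alpha$ \cite{PPS,BILP}. For the S-wave it states that $\ME{N\pi^a}{O^\dagger}{0}=-(i/f_\pi)\ME{N}{[Q_5^a,O^\dagger]}{0}$, where $Q_5^a$ is the axial charge. Let $h_i=\pm1$ be the chirality of quark $i$. Then the theorem takes the same form for both twists,
\begin{equation}
\label{spt}
\BRA{\Phi_{N\pi^a}}=-\frac{i}{f_\pi}\BRA{\Phi_N}X^a,\qquad X^a=\frac12\sum_{i=1}^3h_i\tau_i^a.
\end{equation}

We need only the flavor and chirality structure of the hard part. For a $2\times2$ flavor matrix $t$, define
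\begin{equation}
j^\mu[t]=\bar q\gamma^\mu tq-({\rm tr}\,t)\,\bar s\gamma^\mu s,
\end{equation}
and define $j_5^\mu[t]$ by the replacement $\gamma^\mu\rightarrow\gamma^\mu\gamma_5$. The electromagnetic current of the three light quarks is $j^\mu[e]$ with $e=\frac16+\frac12\tau^3$. All these currents are traceless in three-flavor space. Graphs in which they are attached to a closed quark loop therefore cancel.

In every remaining graph three open quark lines cross the hard part, and the current sits on one of them. By Fermi symmetry of the operators, we may label each outgoing quark by its line. Gluon vertices and massless propagators preserve flavor and chirality along a line. A matrix $\gamma_5$ at the current vertex can be moved to the end of the line, where it becomes $h_i$. Hence, to all orders,
\begin{equation}
\label{hard}
\cT^\mu[t]=\sum_{i=1}^3t_i\,\cT_i^\mu,\qquad
\cT_5^\mu[t]=\sum_{i=1}^3t_ih_i\,\cT_i^\mu,\qquad
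[\cT_i^\mu,h_j]=[\cT_i^\mu,\tau_j^a]=0.
\end{equation}
The lowest order version of this structure was used for the axial form factors in \cite{CP}. Combining (\ref{fact}) and (\ref{spt}), we obtain
\begin{equation}
\label{out}
f_\pi\Gamma^{a\mu}(\vec q)=\ME{\Phi_N}{X^a\,\cT^\mu[e]}{\Phi_N}.
\end{equation}
We evaluate this expression with the physical $f_\pi$ and the physical nucleon distribution amplitudes.

\subsection{Relations from the Chiral Commutator}

Equation (\ref{hard}) implies
\begin{equation}
\label{comm}
X^a\,\cT^\mu[e]-\cT^\mu[e]\,X^a=\cT_5^\mu\big[\tfrac14[\tau^a,\tau^3]\big].
\end{equation}
We place this identity between two nucleon soft parts. The first term gives (\ref{out}), and the right side gives the elastic vertex (\ref{axial}).

To evaluate the second term, we use that the current is hermitian and that the hard part has no absorptive part at spacelike $q$. Complex conjugation thus interchanges the two soft parts. In the Breit frame this reverses $\vec q$. Since $X^a$ is hermitian,
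\begin{equation}
\ME{\Phi_N}{\cT^\mu[e]\,X^a}{\Phi_N}=f_\pi\,\Gamma^{a\mu}(-\vec q)^\dagger,
\end{equation}
where the dagger acts on nucleon spin and isospin. We arrive at
\begin{equation}
\label{master}
\Gamma^{a\mu}(\vec q)-\Gamma^{a\mu}(-\vec q)^\dagger=\frac{G_A^v}{4f_\pi}[\tau^a,\tau^3]\,\big(0,\;Q\vec\sigma_\perp\big).
\end{equation}

The transverse structure in (\ref{gamma}) is even in $\vec q$ and the time component is odd. Therefore
\begin{equation}
\cA^a-\cA^{a\dagger}=\frac{G_A^v}{4f_\pi}[\tau^a,\tau^3],\qquad \cB^a+\cB^{a\dagger}=0.
\end{equation}
In (\ref{iso}) the commutator is antihermitian and the other two matrices are hermitian. As the coefficients are real, we conclude that
\begin{equation}
\label{r1}
\cA^{(-)}=\frac{G_A^v}{4f_\pi},\qquad\text{that is,}\qquad
\cA(n\pi^+)-\cA(p\pi^-)=\frac{G_A^v}{\sqrt2f_\pi},
\end{equation}
and that $\cB^{(+)}=\cB^{(0)}=0$, or
\begin{equation}
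\label{r2}
\cB(p\pi^0)=\cB(n\pi^0)=0,\qquad \cB(n\pi^+)=-\cB(p\pi^-).
\end{equation}

The Kroll--Ruderman term of the classical theorem is $\cA^{(-)}=G_A^v/(2f_\pi)$, twice the value in (\ref{r1}). The reason is visible in (\ref{comm}). A pion which is soft relative to both nucleons rotates both of them and receives the whole commutator. In the hard regime it rotates only the nucleon which it accompanies. The commutator is then shared between threshold emission and threshold absorption, and hermiticity makes the two shares equal.

\subsection{Relation from the $d$ Quark}

A fourth relation follows because the leading twist proton contains a single $d$ quark. Consider a transverse current and a final proton of positive helicity. At twist three the chiralities are twice the quark helicities, so $h_1+h_2+h_3=1$. On the flavor content $uud$ this gives
\begin{equation}
X^3=\tfrac12-h_d,
\end{equation}
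where $h_d$ is the chirality of the $d$ quark. For $t_d={\rm diag}(0,1)$ the struck quark in (\ref{hard}) is this same quark. On these states we thus have
\begin{equation}
\label{dquark}
X^3\,\cT^\mu[t_d]=\tfrac12\cT^\mu[t_d]-\cT_5^\mu[t_d].
\end{equation}
For final spin along $\hat q$, the matrix elements of $i\vec\sigma\times\vec q$ and $Q\vec\sigma_\perp$ coincide. Let $\cA_u$ and $\cA_d$ be the $p\rightarrow p\pi^0$ form factors of the currents $j^\mu[1-t_d]$ and $j^\mu[t_d]$. Then (\ref{dquark}) states that
\begin{equation}
f_\pi\cA_d=\tfrac12(G_M^p+2G_M^n)-\tfrac12(G_A^s-G_A^v).
\end{equation}
The isoscalar form factor $G_A^s$ belongs to $j_5^\mu[1]$, the flavor combination $u+d-2s$. At lowest order it coincides with the one in \cite{CP,Sachs}.

Charge symmetry interchanges $u\leftrightarrow d$ and $p\leftrightarrow n$ and reverses the sign of the $\pi^0$. Hence $\cA(p\pi^0)=\frac23\cA_u-\frac13\cA_d$ and $\cA(n\pi^0)=\frac13\cA_u-\frac23\cA_d$. Eliminating $\cA_u$, we find
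\begin{equation}
\label{r3}
f_\pi\big[2\cA(n\pi^0)-\cA(p\pi^0)\big]=K,\qquad
K\equiv\tfrac12(G_A^s-G_A^v)-\tfrac12G_M^p-G_M^n.
\end{equation}
Read in reverse, (\ref{r1}) and (\ref{r3}) determine both axial form factors from electromagnetic amplitudes alone.

With $Z=f_\pi\cA^{(0)}$, the transverse results can be collected as
\begin{equation}
\label{all}
\begin{split}
&\cA(p\pi^0)=\frac{4Z+K}{f_\pi},\qquad
\cA(n\pi^+)=\frac{1}{\sqrt2f_\pi}\Big(2Z+\frac12G_A^v\Big),\\
&\cA(n\pi^0)=\frac{2Z+K}{f_\pi},\qquad
\cA(p\pi^-)=\frac{1}{\sqrt2f_\pi}\Big(2Z-\frac12G_A^v\Big).
\end{split}
\end{equation}
They hold for every distribution amplitude and to all orders in $\alpha_s$.

The electromagnetic currents of heavy quarks contribute only through closed loops, which are absent at lowest order. Their hard part commutes with $X^a$, so (\ref{r1}) and (\ref{r2}) are unchanged. Relation (\ref{r3}) refers to the light quark current.

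\subsection{Range of the Remaining Transverse Amplitude}

We now determine which values $Z$ can take when all four elastic form factors are given. In this subsection the hard part is taken at lowest order. The proton is described by two real functions, even and odd under $x_1\leftrightarrow x_3$,
\begin{equation}
\KET{\Phi_p}=\frac{\phi_S}{\sqrt6}\KET{2udu-uud-duu}+\frac{\phi_A}{\sqrt2}\KET{uud-duu},
\end{equation}
with quark helicities $\uparrow\downarrow\uparrow$. A tilde will denote the exchange $x_1\leftrightarrow x_3$. With $\bar x_i=1-x_i$ we introduce
\begin{equation}
\xi=\frac{x_3-x_2}{x_2x_3\bar x_1^2},\qquad
\zeta=\frac{1}{x_2x_3\bar x_1},\qquad
g=\frac{1}{x_2x_3\bar x_3},\qquad
r=\frac{1}{x_1x_3\bar x_1}.
\end{equation}
The two lowest order kernels, Eq.~(11) of \cite{PPS}, can then be written as
\begin{equation}
\label{kernels}
T_1=\tfrac12\xi(x)\xi(y)+\tfrac12\zeta(x)\zeta(y)-g(x)\zeta(y),\qquad T_2=r(x)\tilde r(y).
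\end{equation}

We absorb the common positive factor $(16\pi\alpha_s)^2/(9Q^4)$ into the distribution amplitudes. Let $a_S$ and $b_S$ be the integrals of $T_1$ and $T_2$ against $\phi_S(x)\phi_S(y)$. Define $a_A$ and $b_A$ in the same way with $\phi_A$, and let $c$ be the integral of $T_1$ against $\phi_S(x)\phi_A(y)+\phi_A(x)\phi_S(y)$. The known expansions \cite{PPS,CP,Sachs} read
\begin{equation}
\label{lo}
\begin{split}
G_M^p&=2a_S-\tfrac{2}{\sqrt3}c+\tfrac23(a_A+2b_A),\\
G_M^n&=\tfrac23(b_S-a_S)+\tfrac{2}{\sqrt3}c+\tfrac23(a_A-b_A),\\
G_A^v&=\tfrac23(4a_S+b_S)-\tfrac{4}{\sqrt3}c-2b_A,\\
G_A^s&=2(2a_S-b_S)+2(2a_A-b_A),\\
Z&=\tfrac{5}{18}(2a_S+b_S)-\tfrac16(2a_A+b_A).
\end{split}
\end{equation}
Inserted into (\ref{all}), they reproduce the four convolution formulas of \cite{PPS}, including the terms quadratic in $\phi_A$. This checks (\ref{r1}) and (\ref{r3}) at lowest order.

The linear system (\ref{lo}) is invertible. It gives
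\begin{equation}
\label{inverse}
\begin{split}
&16\,b_S=3(2G_M^p+4G_M^n+G_A^v-G_A^s),\\
&16\,b_A=6G_M^p-3G_A^v-G_A^s,\\
&16\,(2a_A-b_A)=3G_M^p+15G_M^n+6G_A^v+2G_A^s-36Z,
\end{split}
\end{equation}
after which $G_M^p+G_M^n$ fixes $a_S$ and $G_M^p$ fixes $c$.

Each left side of (\ref{inverse}) has a definite sign. To see this, write $\xi_S=\int[\dd x]\,\xi\phi_S$ and similarly for the other moments. Form the vectors
\begin{equation}
v_S=(\xi_S,\;\zeta_S-g_S,\;g_S),\qquad v_A=(\xi_A,\;\zeta_A-g_A,\;g_A)
\end{equation}
with a scalar product of signature $(+,+,-)$. From (\ref{kernels}) we get
\begin{equation}
\label{gram}
2a_S=v_S^2,\qquad 2a_A=v_A^2,\qquad c=v_S\cdot v_A,\qquad b_S=r_S^2,\qquad b_A=-r_A^2.
\end{equation}
The sum $g+\tilde r=1/(x_1x_2x_3)$ is symmetric, which forces $g_A=r_A$. The negative term of $v_A^2$ is therefore exactly $b_A$, and
\begin{equation}
\label{sos}
2a_A-b_A=\xi_A^2+(\zeta_A-g_A)^2\geq0.
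\end{equation}
The signs of $b_S$ and $b_A$ restrict the elastic form factors to
\begin{equation}
\label{elastic}
6G_M^p-3G_A^v\leq G_A^s\leq2G_M^p+4G_M^n+G_A^v,
\end{equation}
which requires $G_A^v\geq G_M^p-G_M^n$. The sum of squares (\ref{sos}) yields
\begin{equation}
\label{zmax}
Z\leq Z_{\max}\equiv\frac{1}{36}\big(3G_M^p+15G_M^n+6G_A^v+2G_A^s\big).
\end{equation}
Through (\ref{all}) this bounds each of the four transition form factors from above.

To prove that nothing stronger holds, take any elastic form factors which obey (\ref{elastic}) and
\begin{equation}
\label{upos}
U\equiv4G_M^p+2G_M^n+G_A^v+G_A^s=\tfrac{40}{3}a_S-\tfrac{8}{\sqrt3}c+8a_A>0.
\end{equation}
The empirical values used below satisfy this condition by a wide margin. Take any $Z<Z_{\max}$ and solve (\ref{lo}) for the five integrals. We construct a distribution amplitude which produces them.

Choose $r_S=\sqrt{b_S}$ and $v_A=(\sqrt{2a_A-b_A},\,0,\,\sqrt{-b_A})$, which is not zero. It remains to find $v_S$. If $a_A\neq0$, we write
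\begin{equation}
v_S=\frac{c}{2a_A}v_A+n,\qquad n\cdot v_A=0,\qquad n^2=2a_S-\frac{c^2}{2a_A}.
\end{equation}
For $a_A>0$ the plane orthogonal to $v_A$ has signature $(+,-)$, so such an $n$ exists. For $a_A<0$ the plane is positive definite and we need $n^2\geq0$. A negative value would make the prescribed Gram matrix of $v_S$ and $v_A$ negative definite. This is excluded, because $U=\frac{16}{3}v_S^2+4(v_A-v_S/\sqrt3)^2$ is positive.

If $a_A=0$ and $c\neq0$, we take any vector with $v_S\cdot v_A=c$ and adjust its square by adding a multiple of the null vector $v_A$. If $a_A=c=0$, condition (\ref{upos}) gives $a_S>0$, and we take $v_S=(0,\sqrt{2a_S},0)$.

The seven numbers $v_S$, $v_A$, $r_S$ are equivalent to the moments of $\phi_S+\phi_A$ against $\xi,\zeta,r,\tilde\xi,\tilde\zeta,\tilde r$ and $1/(x_1x_2x_3)$. Multiplied by $x_1x_2x_3$, these functions become
\begin{equation}
\frac{x_1(x_3-x_2)}{\bar x_1^2},\qquad\frac{x_1}{\bar x_1},\qquad\frac{x_2}{\bar x_1},
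\end{equation}
their mirror images, and the constant $1$. Regard them as rational functions on the plane $x_1+x_2+x_3=1$. On the line $x_1=1$ the first has a double pole, the next two have simple poles with residues $1$ and $x_2$, and the others have no pole. The same holds for the mirror images on $x_3=1$. The seven functions are thus linearly independent. They are also integrable over the physical triangle, so their integrals against a polynomial can be prescribed freely. A distribution amplitude of the form $x_1x_2x_3$ times a polynomial therefore realizes the required moments.

Every $Z<Z_{\max}$ is consequently attained at fixed elastic form factors. The bound (\ref{zmax}) is sharp, and no formula valid for all distribution amplitudes can express $Z$ through $G_M^p$, $G_M^n$, $G_A^v$ and $G_A^s$.

\section{Chiral Corrections}

We calculate the corrections to (\ref{spt}) through relative order $\omega^2$ in heavy baryon chiral perturbation theory \cite{BKM}. The calculation applies to each local operator in the expansion of $O_\alpha$, of either twist. It carries over to the form factors if this expansion is truncated, as is usual in applications, or converges uniformly.

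Chiral symmetry fixes the leading effective operator \cite{CWZ}; see \cite{Wein} for the three-quark case. In the exponential parametrization it is
\begin{equation}
\label{eff}
O_\alpha^\dagger\longrightarrow N^\dagger\Big(\BRA{\mathring\Phi_N}\exp(-i\pi^bX^b/f)\Big)_\alpha,
\end{equation}
where $f$ and $\mathring\Phi_N$ refer to the chiral limit. In this parametrization
\begin{equation}
Z_\pi=1+\tfrac23\ell,\qquad f_\pi=f(1-\ell),\qquad \ell=\frac{m_\pi^2}{(4\pi f)^2}\ln\frac{m_\pi^2}{\mu^2},
\end{equation}
up to terms analytic in $m_\pi^2$.

We work in the rest frame of the pair. An intermediate one-nucleon state has $J^P=\frac12^+$ and feeds only the P-wave. The other tree graphs, including recoil corrections, give a polynomial in $\omega$ and $m_\pi^2$ after the angular average. In one-loop graphs each $g_A$ vertex is linear in a spatial pion momentum. If such a vertex emits the observed pion, the graph is a P-wave. If it sits at only one end of the loop pion, the integral is odd and vanishes. Thus $g_A$ enters the S-wave loops only through the nucleon renormalization $Z_N$. What remains are the renormalization factors, the tadpole at the operator and one rescattering graph.

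Let $X^2=X^bX^b$. Contracting two pion fields in (\ref{eff}) gives for the nucleon
\begin{equation}
\label{nucleon}
\BRA{\Phi_N}=\sqrt{Z_N}\,\BRA{\mathring\Phi_N}\Big(1-\frac{\ell}{2}X^2\Big),
\end{equation}
and for the contact part of the pion nucleon matrix element
\begin{equation}
\label{contact}
-\frac{i}{f}\sqrt{Z_NZ_\pi}\,\BRA{\mathring\Phi_N}\Big(X^a-\frac{\ell}{6}Y^a\Big),\qquad
Y^a=X^aX^2+X^bX^aX^b+X^2X^a.
\end{equation}
The $X^a$ and the isospin generators $I^a$ satisfy $[X^a,X^b]=i\varepsilon^{abc}I^c$ and $[I^a,X^b]=i\varepsilon^{abc}X^c$. It follows that $[X^b,[X^b,X^a]]=2X^a$ and that $X^2+\vec I^{\,2}$ commutes with $X^a$. Therefore
\begin{equation}
Y^a=3X^2X^a+\tfrac32[\vec I^{\,2},X^a]-X^a.
\end{equation}
On the left $\vec I^{\,2}$ equals $3/4$. On the right it equals $I(I+1)$, where $I$ is the isospin of the pair. We define $\lambda_I=\frac{11}{4}-I(I+1)$, so that
\begin{equation}
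\lambda_{1/2}=2,\qquad\lambda_{3/2}=-1,\qquad Y^a\rightarrow3X^2X^a+\big(\tfrac32\lambda_I-4\big)X^a.
\end{equation}
The term $3X^2X^a$ carries all dependence on the chiral representation, and it is absorbed exactly by (\ref{nucleon}). Expressed through physical quantities, (\ref{contact}) equals the right side of (\ref{spt}) times
\begin{equation}
\label{tad}
1+\Big(\frac23-\frac{\lambda_I}{4}\Big)\ell+\frac{\ell}{3}-\ell=1-\frac{\lambda_I}{4}\ell.
\end{equation}

In the rescattering graph, a pion of momentum $l$ leaves the operator and scatters through the Weinberg--Tomozawa vertex $i\lambda_I(l^0+\omega)/(4f^2)$. Relative to the tree graph this gives
\begin{equation}
\label{resc}
\frac{\lambda_I}{4f^2}\int\frac{\dd^dl}{(2\pi)^d}\,\frac{i}{l^2-m_\pi^2+i0}\,\frac{l^0+\omega}{l^0-\omega-i0}
=\frac{\lambda_I}{4}\ell+\lambda_IR(\omega).
\end{equation}
The two terms arise from $l^0+\omega=(l^0-\omega)+2\omega$. The second is the standard heavy baryon loop integral \cite{BKM}. After subtraction, and with $k=\sqrt{\omega^2-m_\pi^2}$,
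\begin{equation}
R(\omega)=\frac{\omega}{(4\pi f_\pi)^2}\bigg[\omega\Big(1-\ln\frac{m_\pi^2}{\mu^2}\Big)-2k\Big(\ln\frac{\omega+k}{m_\pi}-i\pi\Big)\bigg].
\end{equation}

The terms proportional to $\ell$ cancel between (\ref{tad}) and (\ref{resc}). The remaining factor is the same for every operator, so it passes through the convolution with the hard part. The corrected S-wave form factors of isospin $I$ are
\begin{equation}
\label{loop}
\cA_I(\omega)=\big[1+\lambda_IR(\omega)\big]\cA_I+c_1\omega+c_2\omega^2+c_3m_\pi^2+\ldots,
\end{equation}
and the same formula holds for $\cB_I$. The dots denote third order terms. The $\cA_I$ and $\cB_I$ on the right are those defined by (\ref{out}). The combinations $\cA^{(0)}$ and $\cA^{(+)}+2\cA^{(-)}$ have $I=1/2$, while $\cA^{(+)}-\cA^{(-)}$ has $I=3/2$. The coefficients $c_n$ depend on the amplitude and on $Q^2$, and symmetry does not fix them. The scale dependence of $R$ is compensated by $c_2$.

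There are two checks. The phase $\lambda_I\omega k/(8\pi f_\pi^2)$ is the leading S-wave phase shift, as Watson's theorem requires. For a chiral doublet, where $X^2=3/4$, the threshold logarithms of the rescattering graph, the tadpole and $\sqrt{Z_\pi}$ are $-3\ell/2$, $-5\ell/24$ and $\ell/3$. They agree graph by graph with those of the analogous $K\rightarrow\pi$ matrix element in Table 3 of \cite{FS}.

Equation (\ref{loop}) also shows how the first order correction can be removed. One divides each measured isospin amplitude by $1+\lambda_IR(\omega)$ and extrapolates linearly to $W=m_N$. The intercepts obey (\ref{r1}), (\ref{r2}) and (\ref{r3}) with a chiral error of order $m_\pi^2/\Lambda^2$ instead of $m_\pi/\Lambda$, and without a chiral logarithm at that order.

\section{Comparison and Conclusion}

We first locate the earlier formulas within (\ref{all}). Neglecting the terms quadratic in $\phi_A$ means $a_A=b_A=0$. By (\ref{inverse}) this amounts to
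\begin{equation}
G_A^s=6G_M^p-3G_A^v,\qquad Z=Z_{\max}=\tfrac{5}{12}(G_M^p+G_M^n),
\end{equation}
and (\ref{all}) becomes the result of \cite{Sachs}. That result thus saturates two of our inequalities. Setting also $c=0$ gives $G_A^v=\frac53G_M^p+G_M^n$ and the relations of \cite{PPS}, up to the overall sign printed there for $p\pi^0$. If $a_A=b_A=0$ holds exactly, then (\ref{gram}) and (\ref{sos}) imply $v_A=0$ and hence $c=0$. At lowest order, the formulas of \cite{Sachs} are therefore exact only where they coincide with those of \cite{PPS}.

We next insert our relations into the structure functions at leading chiral order. A hat denotes the S-wave part, obtained by removing the terms proportional to $\rho$, which vanish relative to it at threshold. Equations (\ref{f1}) and (\ref{all}) give
\begin{eqnarray}
\hat F_2^p&=&\frac{Q^2\beta(W)}{(4\pi f_\pi)^2}\bigg[18\Big(Z+\frac{8K+G_A^v}{36}\Big)^2+\frac{(K-G_A^v)^2}{9}\bigg],\label{f2p}\\
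\hat F_2^n&=&\frac{Q^2\beta(W)}{(4\pi f_\pi)^2}\bigg[6\Big(Z+\frac{4K-G_A^v}{12}\Big)^2+\frac{(2K+G_A^v)^2}{12}\bigg].\label{f2n}
\end{eqnarray}
The last term in each bracket provides a lower bound in terms of elastic form factors, valid to all orders in $\alpha_s$. From (\ref{fl}), (\ref{gt}) and (\ref{r2}) we get
\begin{equation}
\hat F_L^{p,n}=16\kappa m_N^2\big(\cB^{(-)}\big)^2,\qquad
\hat G_T^{p,n}=\frac{\kappa Q^2}{2f_\pi}\,\cB^{(-)}\big(G_A^v\pm4Z\big).
\end{equation}
Our argument does not determine $\cB^{(-)}$. Eliminating it together with $Z$ leaves two predictions without free parameters,
\begin{equation}
\label{free}
\hat F_L^n=\hat F_L^p,\qquad
\big(\hat G_T^p+\hat G_T^n\big)^2=\frac{\beta(W)\,Q^4(G_A^v)^2}{32\,m_N^2(4\pi f_\pi)^2}\,\hat F_L^p.
\end{equation}

For a numerical illustration we take $Q^4G_M^p=1.0\GeV^4$ and $Q^4G_M^n=-0.5\GeV^4$ from \cite{PPS} and $Q^4G_A^v=1.5\GeV^4$ from \cite{Sachs}, each quoted with an error of $0.1\GeV^4$. For the central values the lowest order interval (\ref{elastic}) shrinks to $Q^4G_A^s=1.5\GeV^4$. Then $K=0$, $Q^4U=6\GeV^4$, and $z=Q^4Z/\mathrm{GeV}^4$ is bounded by $0.21$. We use $f_\pi=92.4\,\mathrm{MeV}$, $g_A=1.27$, $m_N=0.94\GeV$ and $m_\pi=0.14\GeV$. From threshold to $W^2=1.4\GeV^2$, the integrals of $\beta$ and of $W^4\beta^3/(W^2-m_N^2)^2$ over $W^2$ are $0.047\GeV^2$ and $0.023\GeV^2$. Including the P-wave, we obtain
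\begin{eqnarray}
\int_{th}^{1.4}\dd W^2\,Q^6F_2^p&\approx&\big[0.63\,(z+\tfrac{1}{24})^2+0.029\big]\GeV^8,\\
\int_{th}^{1.4}\dd W^2\,Q^6F_2^n&\approx&\big[0.21\,(z-\tfrac18)^2+0.012\big]\GeV^8.
\end{eqnarray}

The measured proton integral is $(0.10\pm0.02)\GeV^8$ \cite{Bosted,PPS}. It allows $z=0.29\pm0.05$ and $z=-0.38\pm0.05$, where only the error of this measurement is shown. The first solution lies slightly above the bound, by an amount which the form factor errors can absorb. It corresponds to the scenario of \cite{Sachs}. The second lies well inside the allowed range and requires a large antisymmetric contribution. Agreement with the proton data alone therefore does not establish that $\phi_A$ is small. The two solutions give $F_2^n/F_2^p\approx0.16$ and $0.75$ at threshold, so a neutron measurement could distinguish them. These numbers are only indicative, since they omit the input errors, the radiative corrections to (\ref{elastic}), the terms in (\ref{loop}) and the tail of the $\Delta$ resonance.

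In summary, hard scattering and chiral symmetry reduce the six threshold amplitudes to the elastic form factors and the two functions $Z$ and $\cB^{(-)}$, whatever the distribution amplitudes are. We have not shown that this mechanism dominates at accessible $Q^2$. Slow quarks in the nonperturbative end-point region can change chirality and violate (\ref{hard}). This reservation matters most for (\ref{r2}) and (\ref{free}), because the longitudinal amplitude is sensitive to that region already at lowest order. The existing exclusive data \cite{CLAS} lie below $\Lambda^3/m_\pi$ and cannot test the relations. At larger $Q^2$, a violation beyond the chiral corrections could be explained neither by the shape of the distribution amplitudes nor by higher orders in $\alpha_s$. It would be evidence for contributions outside the hard scattering mechanism.

\end{document}
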